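# Chiral polytopes with group PSL(2,q) or PGL(2,q): a short proof and the remaining case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of the theorem of Leemans, Moerenhout and O'Reilly-Regueiro on chiral polytopes with automorphism group $PSL(2,q)$ or $PGL(2,q)$. The main tool is the additive commutator $UV-VU$ of $2\times2$ matrices. We restore a residue class missing from their statement, and we prove their conjecture on the case they left open.

## 1. Introduction

**Theorem.** *Let $q=p^d\ge4$, with $p$ prime.*

1. *Neither $PSL(2,q)$ nor $PGL(2,q)$ is the automorphism group of a chiral polytope of rank at least $5$.*
2. *$PGL(2,q)$ is the automorphism group of a chiral $4$-polytope if and only if $q\ge5$.*
3. *If $q\equiv1\pmod4$, then $PSL(2,q)$ is the automorphism group of a chiral $4$-polytope if and only if $q\ge13$.*
4. *Let $q\equiv3\pmod4$, with $d=1$ or $d$ a prime power. Then $PSL(2,q)$ is the automorphism group of a chiral $4$-polytope if and only if $q=p\equiv11,19\pmod{20}$ and at least one of the following holds:*
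   - (a) *$p\equiv1,3,4,5,9\pmod{11}$ and $3\pm2\sqrt5$ are both squares in $\mathbb F_p$;*
   - (b) *$p\equiv2,6,7,8,10\pmod{11}$;*
   - (c) *$p\equiv1,4,5,6,7,9,11,16,17\pmod{19}$ and $(7\pm5\sqrt5)/2$ are both squares in $\mathbb F_p$;*
   - (d) *$p\equiv2,3,8,10,12,13,14,15,18\pmod{19}$;*
   - (e) *$p\equiv31,39\pmod{40}$.*
5. *If $q\equiv3\pmod4$ and $d$ has at least two distinct prime divisors, then $PSL(2,q)$ is the automorphism group of a chiral $4$-polytope.*

**Previous work.** Parts 1–4 are the main theorem of Leemans, Moerenhout and O'Reilly-Regueiro [LMO], and part 5 is conjectured there. I know of no other proof of parts 1–4 and no earlier proof of part 5. Besides Dickson's list of subgroups, the proof in [LMO] uses:

- an analysis of intersections of subfield subgroups;
- the classification of regular $4$-polytopes for almost simple groups with socle $PSL(2,q)$;
- the classification of the $PSL(2,q)$-quotients of $[3,5,3]^+$ and $[5,3,5]^+$ in [JLM, JL];
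- the $L_2$-quotient algorithm and about thirty computations with group presentations.

**What is new.** The proof below uses none of these four ingredients. It needs only the classical facts in Section 2. In rank at least $5$, one of the distinguished involutions is the additive commutator of two generators, and part 1 follows in a few lines. In rank $4$, the same observation gives one quadratic relation between traces, which governs both existence and chirality. Part 5 is new. We do not reprove the enumerations of polytopes in [LMO], which are not part of its main theorem.

The matrices in Section 4 come from [LMO], as does the idea of using a unipotent middle generator in Section 7. The use of $UV-VU$ as an involution inverting $U$ and $V$ is classical for Kleinian groups and is usually credited to Jørgensen. See [G] for background on trace identities.

**A correction.** The residue $10$ in (b) is missing from Theorem 1 of the arXiv version of [LMO], although it appears in Section 5.2.3 there. It cannot be omitted. The prime $p=571$ is $10$ modulo $11$, $1$ modulo $19$, and $11$ modulo $40$. In $\mathbb F_{571}$ we have $24^2=5$, and $(7-5\cdot24)/2=229$ is a non-square, since
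$$\left(\tfrac{229}{571}\right)=\left(\tfrac{113}{229}\right)=\left(\tfrac{3}{113}\right)=-1.$$
So $571$ satisfies none of the printed conditions. But $3+2\cdot24=42^2$ in $\mathbb F_{571}$, so Section 6 gives a chiral polytope of type $\{3,5,3\}$.

## 2. Standard facts

### Chiral polytopes

Let $G$ be a finite group generated by non-identity elements $\sigma_1,\dots,\sigma_{n-1}$, of orders $m_1,\dots,m_{n-1}$, such that
$$(\sigma_i\sigma_{i+1}\cdots\sigma_j)^2=1\qquad(i<j).\tag{R}$$
Let $W=\langle\rho_0,\dots,\rho_{n-1}\rangle$ be the string Coxeter group $[m_1,\dots,m_{n-1}]$. Its even subgroup $W^+$ maps onto $G$ by $\rho_{i-1}\rho_i\mapsto\sigma_i$. Write $\tau_{ij}$ for the image of $\rho_i\rho_j$, and put $G_I=\langle\tau_{ij}:i,j\in I\rangle$. The *intersection property* is
$$G_I\cap G_J=G_{I\cap J}\qquad(I,J\subseteq\{0,\dots,n-1\}).\tag{I}$$
It implies $\tau_{ij}\ne1$ for $i\ne j$, so $\tau_{ij}$ is an involution when $|i-j|\ge2$.

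For $n=4$ we always write $A=\langle\sigma_1,\sigma_2\rangle$ and $B=\langle\sigma_2,\sigma_3\rangle$. In this case (I) is equivalent to
$$\langle\sigma_1\rangle\cap\langle\sigma_2\rangle=\langle\sigma_2\rangle\cap\langle\sigma_3\rangle=1,\qquad A\cap B=\langle\sigma_2\rangle.$$

A *mirror* is an automorphism of $G$ that inverts $\sigma_1$ and fixes $\sigma_1\sigma_2,\sigma_3,\dots,\sigma_{n-1}$. It has order at most $2$. Conjugation by $\rho_0$ acts on $W^+$ in this way, so a mirror exists exactly when the kernel of $W^+\to G$ is normal in $W$.

Call the generating tuple *chiral* if it satisfies (R) and (I) and has no mirror. By Schulte and Weiss [SW], $G$ is the automorphism group of a chiral $n$-polytope if and only if it has a chiral tuple of length $n-1$. The *dual* $(\sigma_{n-1}^{-1},\dots,\sigma_1^{-1})$ of a chiral tuple is chiral.

### Linear groups

Let $K$ be the algebraic closure of $\mathbb F_p$. Call a group *Platonic* if it is isomorphic to $A_4$, $S_4$ or $A_5$. We count the four-group as dihedral. We use three classical results.

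**(D)** (Dickson [D]; see also [F].) A finite subgroup of $PGL(2,K)$ fixes a point of $\mathbb P^1(K)$, or is dihedral, or is Platonic, or is conjugate to $PSL(2,r)$ or $PGL(2,r)$ for a power $r$ of $p$. In the last case, $\mathbb F_r\subseteq\mathbb F_q$ if the subgroup lies in $PGL(2,q)$.

**(M)** (Macbeath [M, Theorems 1–3].) Every triple in $\mathbb F_q^3$ equals $(\operatorname{tr}U,\operatorname{tr}V,\operatorname{tr}UV)$ for some $U,V\in SL(2,q)$. A pair with no common eigenvector over $K$ is conjugate in $SL(2,K)$ to every pair with the same three traces.

**(Aut)** For $q\ge4$, every automorphism of $PSL(2,q)$ or $PGL(2,q)$ is induced by $P\Gamma L(2,q)$.

We also use the following elementary facts.

- Non-commuting $\alpha,\beta\in PGL(2,K)$ satisfy $\langle\alpha\rangle\cap\langle\beta\rangle=1$. Indeed, an element has the same fixed points as each of its non-identity powers, and elements with the same fixed points commute.
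- A non-identity element of $PGL(2,K)$ is an involution exactly when it has trace $0$. For odd $p$, it has order $3$, $4$ or $5$ exactly when the squared trace of a lift to $SL(2,K)$ is, respectively, $1$, $2$, or a root of $T^2-3T+1$.
- The triangle groups $(2,3,4)$ and $(2,3,5)$ are $S_4$ and $A_5$.

Throughout, $[U,V]$ means $UV-VU$. This matrix kills any common eigenvector of $U$ and $V$. If $U,V\in SL(2,K)$ and $U,V,UV$ have traces $u,v,t$, then $U^{-1}=u-U$, and Fricke's identity gives
$$\det[U,V]=2-\operatorname{tr}(V^{-1}U^{-1}VU)=4-u^2-v^2-t^2+uvt.\tag{1}$$

**Lemma 1.** *If $U,V\in GL(2,K)$ do not commute, then the matrices $M$ with $\operatorname{tr}M=\operatorname{tr}UM=\operatorname{tr}VM=0$ are the scalar multiples of $[U,V]$.*

*Proof.* The matrices $1,U,V$ are linearly independent and the trace form is non-degenerate. So the solutions form a line, which contains $[U,V]\neq0$. ∎

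## 3. Rank at least five

**Lemma 2.** *Let $(\sigma_1,\dots,\sigma_{n-1})$ be a chiral tuple for $G=PSL(2,q)$ or $PGL(2,q)$, where $n,q\ge4$.*

1. *Every $m_i$ is at least $3$, and some $m_i$ exceeds $3$.*
2. *$\sigma_i$ and $\sigma_{i+1}$ do not commute, and no dihedral subgroup contains both.*
3. *$F=\langle\sigma_1,\dots,\sigma_{n-2}\rangle$ is not normal in $G$.*
4. *If $\langle\sigma_1,\sigma_2,\sigma_3\rangle$ is Platonic, then $m_1=m_2=m_3=3$.*

*Proof.* (1) If $m_1=2$, the identity is a mirror. Dually, $m_{n-1}\ne2$. If $m_i=2$ with $1<i<n-1$, then $W$ splits as a direct product. So $\langle\sigma_1,\dots,\sigma_{i-1}\rangle$ and $\langle\sigma_{i+1},\dots,\sigma_{n-1}\rangle$ are non-trivial normal subgroups of $G$. Both contain $PSL(2,q)$, contrary to (I). If all $m_i=3$, then $W^+=A_{n+1}$ is simple. The kernel of $W^+\to G$ is then trivial, so a mirror exists.

(2) If they commute, then $\sigma_i^2=\sigma_{i+1}^{-2}\in\langle\sigma_i\rangle\cap\langle\sigma_{i+1}\rangle=1$, contrary to (1). In a dihedral group, elements of order at least $3$ commute.

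(3) If $F$ is normal, then $(\sigma_{n-2}\sigma_{n-1})^2=1$ gives $\sigma_{n-1}^2\in F\cap\langle\sigma_{n-1}\rangle=1$, contrary to (1).

(4) The subgroups $\langle\sigma_1,\sigma_2\rangle$ and $\langle\sigma_2,\sigma_3\rangle$ are proper subgroups of a Platonic group and are neither cyclic nor dihedral. So both are $A_4$. ∎

**Proof of part 1.** Let $n\ge5$, and let $U,V$ be matrices representing $\sigma_1,\sigma_2^{-1}$. For $j\ge4$, the elements
$$\tau_{1j},\qquad\sigma_1\tau_{1j}=\tau_{0j},\qquad\sigma_2^{-1}\tau_{1j}=\tau_{2j}$$
are involutions. By Lemma 1, $[U,V]$ represents $\tau_{1j}$. If $n\ge6$, this gives $\tau_{14}=\tau_{15}$, that is, $\sigma_5=1$. Hence $n=5$, $F=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ and $G=\langle F,\tau_{14}\rangle$.

Apply (D) to $F$. It fixes no point, because $[U,V]$ is invertible, and it is not dihedral. Suppose that, after conjugation, it is $PSL(2,r)$ or $PGL(2,r)$. Then we may take $U,V$ over $\mathbb F_r$. So $\tau_{14}\in PGL(2,r)$ normalises $F$, contrary to Lemma 2(3).

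Thus $F$ is Platonic, and $m_1=m_2=m_3=3$. Dually $m_4=3$, contrary to Lemma 2(1). ∎

Lemma 2(1) and (4) also show that $PGL(2,4)\cong PSL(2,5)\cong A_5$ has no chiral triple.

## 4. Existence in parts 2 and 3

If $G=PGL(2,q)$ with $q\ge5$, let $j$ generate $\mathbb F_q^\times$. If $G=PSL(2,q)$ with $13\le q\equiv1\pmod4$, let $j$ generate the group of non-zero squares. In both cases the order of $j$ exceeds $\sqrt q+1$. Hence $j\ne\pm1$ and $\mathbb F_p[j]=\mathbb F_q$. Following [LMO], define elements of $G$ by
$$\sigma_1=\begin{pmatrix}-j^{-1}&1\\0&1\end{pmatrix},\qquad\sigma_2=\begin{pmatrix}j&0\\0&1\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\1+j&-j\end{pmatrix}.$$
The products $\sigma_1\sigma_2$, $\sigma_2\sigma_3$ and $\sigma_1\sigma_2\sigma_3$ have trace $0$, so (R) holds.

*Intersection property.* Neither $\sigma_1$ nor $\sigma_3$ preserves $\{0,\infty\}$, so neither commutes with $\sigma_2$. The group $A$ fixes $\infty$, the group $B$ fixes $0$, and the stabiliser in $G$ of both points is $\langle\sigma_2\rangle$. So (I) holds.

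*Generation.* Being non-abelian, $A$ contains a translation $u\mapsto u+c$ with $c\ne0$. Conjugation by $\sigma_2$ multiplies $c$ by $j$, so $A$ contains all translations over $\mathbb F_q$. Likewise $B$ contains all lower unitriangular matrices. These two groups generate $PSL(2,q)$, and with $\sigma_2$ they generate $G$.

*Chirality.* If a mirror exists, then conjugation by $\rho_1$ descends to an automorphism of $G$ inverting $\sigma_1$ and $\sigma_2$. The element of $P\Gamma L(2,q)$ inducing it fixes their only common fixed point $\infty$. So it has the form $u\mapsto\lambda u^r+\mu$, with $r=p^e$ and $0\le e<d$. Comparing multipliers gives $j^r=j^{-1}$. As $j$ generates the field, $u\mapsto u^r$ has order at most $2$, so $r\le\sqrt q$. But then $j^{r+1}=1$ contradicts the order of $j$.

This proves part 2. It also proves part 3, apart from non-existence for $q=9$.

## 5. Traces in rank four

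From now on $q$ is odd and $G=PSL(2,q)$. Consider $X,Y,Z\in SL(2,q)$, representing $\sigma_1,\sigma_2,\sigma_3$, with
$$\operatorname{tr}XY=\operatorname{tr}YZ=\operatorname{tr}XYZ=0.\tag{2}$$
Let $x,y,z$ be the traces of $X,Y,Z$. Condition (2) implies (R). Conversely, lifts of a chiral triple satisfy (2), and $xyz\ne0$ by Lemma 2(1). Put
$$w=\operatorname{tr}XZ,\qquad w'=\operatorname{tr}X^{-1}Z=xz-w,\qquad\kappa=4-x^2-y^2.$$

The three matrices in (2) square to $-1$. From $(XY)(ZX)(YZ)=-1$ we get $ZX=-XY^2Z$. Since $1+Y^2=yY$, this yields
$$[X,Z]=y\,XYZ.\tag{3}$$
Taking determinants and using (1), we obtain
$$ww'=z^2-\kappa,\qquad\text{and hence}\qquad(w-w')^2=\Delta:=(4-x^2)(4-z^2)-4y^2.\tag{4}$$

**Lemma 3.** *Let $x,y,z\in\mathbb F_q^\times$.*

1. *If $\Delta$ is a square in $\mathbb F_q$, then (2) has a solution with traces $x,y,z$.*
2. *If $d$ is odd and $\Delta\ne0$, then a solution with these traces that generates $G$ has no mirror.*

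*Proof.* (1) By (M), choose $X,Z$ with traces $x,z$ and with $\operatorname{tr}XZ=(xz+\sqrt\Delta)/2$. By equation (1), $C=y^{-1}[X,Z]$ has determinant $1$. Put $Y=X^{-1}CZ^{-1}$. Lemma 1 gives (2), and then (3) gives $\operatorname{tr}Y=y$.

(2) A mirror has order at most $2$. As $d$ is odd, it is conjugation by a matrix in $GL(2,q)$. This sends $X$ to $\pm X^{-1}$ and $Z$ to $\pm Z$. Both signs are $+$, because $xz\ne0$. Hence $w=w'$ and $\Delta=0$. ∎

**Lemma 4.** *For a chiral triple:*

1. *No automorphism $\theta$ of $\mathbb F_q$ fixes $x^2$ and $z^2$ and sends $w/(xz)$ to $w'/(xz)$. In particular, $\Delta\ne0$.*
2. *$z^2\ne\kappa$ and $z^2\ne x^2\kappa$.*

*Proof.* (1) Write $\theta(x)=\varepsilon x$ and $\theta(z)=\eta z$, with $\varepsilon,\eta=\pm1$. The pairs $(\varepsilon X^\theta,\eta Z^\theta)$ and $(X^{-1},Z)$ both have traces $(x,z,w')$. The second pair has no common eigenvector, by (3). So the pairs are conjugate, by (M).

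Thus $\theta$ followed by a conjugation inverts $\sigma_1$ and fixes $\sigma_3$. Since $[X^{-1},Z]=-[X,Z]$, it also fixes $\sigma_1\sigma_2\sigma_3$, by (3). It therefore maps $G$ onto $G$ and is a mirror.

(2) Suppose $\operatorname{tr}X^\ell Z=0$ for some integer $\ell$, and put $b=\sigma_2\sigma_3$. Then $b$, $\sigma_1b$ and $(\sigma_1^\ell\sigma_2^{-1})b$ are involutions. So $b$ inverts the generators $\sigma_1$ and $\sigma_1^\ell\sigma_2^{-1}$ of $A$. This makes $A$ normal in $G=\langle A,b\rangle$, contrary to Lemma 2(3). Taking $\ell=\pm1$ and $\ell=\pm2$, we conclude that
$$0\ne ww'=z^2-\kappa,\qquad0\ne(xw-z)(xw'-z)=z^2-x^2\kappa.\qquad∎$$

**The case $q=9$.** Suppose $G\cong A_6$ has a chiral triple. Each $m_i$ is $3$, $4$ or $5$.

If no $m_i$ is $5$, then $x^2,y^2,z^2\in\mathbb F_3$. The elements $w/(xz)$ and $w'/(xz)$ have sum $1$ and product in $\mathbb F_3$. By Lemma 4 they are distinct and non-zero. As $1+2=0$, they do not lie in $\mathbb F_3$. So the Frobenius map swaps them, contrary to Lemma 4(1).

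By duality we may therefore assume $m_1=5$ or $m_2=5$. A proper subgroup of $A_6$ of order divisible by $5$ is cyclic, dihedral or $A_5$, so $A\cong A_5$. From $|A||B|/m_2\le360$ we get $|B|\le6m_2\le30$. Hence $B$ has no element of order $5$, so $m_1=5$, $m_2=3$ and $|B|\le18$. Then $m_3=3$, since $m_3=4$ would give $B\cong S_4$. Now $x^2\kappa=x^2(3-x^2)=1=z^2$, contrary to Lemma 4(2). This completes part 3.

## 6. Proof of part 4

Let $q\equiv3\pmod4$. Then $d$ is odd, so an element of $\mathbb F_q$ of degree at most $2$ over a subfield lies in that subfield.

### Necessity

Take a chiral triple. Neither $A$ nor $B$ fixes a point of $\mathbb P^1(K)$. Indeed, both are non-abelian and contain an involution. But the stabiliser in $G$ of a point of $\mathbb P^1(\mathbb F_q)$ has odd order, and the stabiliser of any other point also fixes a Galois conjugate of that point and so is abelian.

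By (D), each of the proper subgroups $A$ and $B$ is therefore Platonic, or conjugate to $PSL(2,r)$ or $PGL(2,r)$ with $\mathbb F_r\subsetneq\mathbb F_q$. The squared traces of its elements lie in $\mathbb F_p$ or $\mathbb F_r$, respectively.

Suppose $d>1$ is a prime power. Then $\mathbb F_q$ has a unique maximal subfield $k$, and $x^2,y^2,z^2\in k$. Hence $x,y,z\in k$, and $w\in k$ by (4). By (M), we can conjugate $X$ and $Z$ simultaneously into $SL(2,k)$. By (3), the same conjugation takes $Y$ there. So the triple cannot generate $G$.

Thus $q=p$, and $A$ and $B$ are Platonic. Let $f=(3+\sqrt5)/2$ denote either root of $T^2-3T+1$, and let $f'=3-f=1/f$ be the other. We claim that each of the unordered pairs $(x^2,y^2)$ and $(y^2,z^2)$ has one of the forms
$$(1,1),\qquad(1,2),\qquad(1,f),\qquad(f,f').$$

By duality it suffices to consider $A$. No Platonic group has elements of both orders $4$ and $5$, so only two cases need attention.

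- If $m_1=m_2=4$, then $\sigma_1\sigma_2$ lies in the normal four-group of $A\cong S_4$. The quotient $S_3$ would then be cyclic, which is false.
- If $m_1=m_2=5$, identify $A$ with $A_5$ so that $\sigma_1^{-1}=(12345)$ and the involution $\sigma_1\sigma_2$ fixes $1$. This involution is $(25)(34)$, $(23)(45)$ or $(24)(35)$, and $\sigma_2$ then has order $2$, $3$ or $5$, respectively. So $\sigma_2=(12543)$, which is conjugate in $A_5$ to $\sigma_1^{-2}$. If $x^2=f$, this gives $y^2=(f-2)^2=f'$.

Up to duality and the choice of $f$, this leaves eleven triples $(x^2,y^2,z^2)$. Eight are impossible:

- $(1,1,1)$ contradicts Lemma 2(1);
- $(2,1,1)$, $(1,2,1)$, $(f,1,f')$ and $(f',f,1)$ have $z^2=\kappa$;
- $(2,1,2)$, $(f,1,1)$ and $(f',f,f')$ have $z^2=x^2\kappa$.

The remaining three are as follows.

| Row | Type | $(x^2,y^2,z^2)$ | $\Delta$ | Product of $\Delta$ over both choices of $f$ |
|---|---|---|---|---|
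| 1 | $\{3,5,3\}$ | $(1,f,1)$ | $9-4f=3-2\sqrt5$ | $-11$ |
| 2 | $\{5,3,5\}$ | $(f,1,f)$ | $11-5f=(7-5\sqrt5)/2$ | $-19$ |
| 3 | $\{5,3,4\}$ | $(f,1,2)$ | $4-2f=1-\sqrt5$ | $-4$ |

By (4) and Lemma 4(1), the following condition is necessary.

> $(*)$ For some row and some choice of $f\in\mathbb F_p$, the listed values of $x^2,y^2,z^2$ and $\Delta$ are non-zero squares in $\mathbb F_p$.

### Sufficiency

Assume $(*)$. Then $p\ge11$. Lemma 3(1) gives a solution of (2) whose orders $m_i$ are the entries of the listed type. From the triangle groups, $A\cong A_5$, while $B\cong A_5$ in rows 1 and 2 and $B\cong S_4$ in row 3. Put $D=A\cap B$.

**Claim.** *In rows 1 and 2, no element of $D$ inverts $\sigma_2$.*

*Proof.* By (1), the matrices $E=[X,Y]$ and $E'=[Y,Z]$ both have determinant $3-f=1/f$. By Lemma 1, $E$ represents an involution $e$ inverting $\sigma_1$ and $\sigma_2$. So $\langle A,e\rangle$ contains $A_5$ with index at most $2$. As $p\ge11$, (D) forces $e\in A$. Likewise $E'$ represents an involution $e'\in B$ inverting $\sigma_2$.

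In $A_5$, the elements inverting $\sigma_2$ form a single coset of $\langle\sigma_2\rangle$. If $D$ contains such an element, then $e$ and $e'$ lie in the same coset. Hence $e\sigma_2e'\in\langle\sigma_2\rangle$.

Since $YXY=-X^{-1}$ and $YZY=-Z^{-1}$,
$$\begin{aligned}EYE'&=(XY^2+X^{-1})\,Y^{-1}\,(Y^2Z+Z^{-1})\\&=XY^3Z+XYZ^{-1}+X^{-1}YZ+X^{-1}Y^{-1}Z^{-1}.\end{aligned}$$
By Cayley–Hamilton and (2), the four terms have traces $-yw$, $0$, $0$ and $yw-xyz$. So a lift of $e\sigma_2e'$ of determinant $1$ has squared trace $x^2y^2z^2f^2$. Comparing with the powers of $\sigma_2$ gives
$$f^3\in\{4,f,f^{-1}\}\ \text{ in row 1},\qquad f^4\in\{4,1\}\ \text{ in row 2}.$$
Now $f^4\ne1$, because $f^2+f^{-2}=7\ne\pm2$. For the other cases we use $f^2=3f-1$.

- In row 1, $f^3=4$ means $8f=7$. Then $0=64(f^2-3f+1)=-55$. So $p=11$, $f=5$ and $\Delta=0$.
- In row 2, $f^2=2$ gives $f=1$, which is not a root. And $f^2=-2$ means $3f=-1$. Then $0=9(f^2-3f+1)=19$. So $p=19$, $f=6$ and $\Delta=0$.

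Both contradict $(*)$. ∎

We now have $B\not\le A$, by the Claim in rows 1 and 2 and by element orders in row 3. So $\langle A,B\rangle$ properly contains $A_5$, and it equals $G$ by (D).

Suppose $D\ne\langle\sigma_2\rangle$, so that $D$ lies strictly between $\langle\sigma_2\rangle$ and $B$. In row 1, $D$ would be dihedral of order $10$, contrary to the Claim. In row 2, the Claim leaves only $D\cong A_4$. In row 3, $D\cong S_3$ or $A_4$.

In each remaining case $B=\langle\sigma_3\rangle D$, so $\langle\sigma_3\rangle A=BA$. This set is invariant under left multiplication by $B$. It is also invariant under left multiplication by $\sigma_1\sigma_2$, which lies in $A$ and inverts $\sigma_3$. Hence it is all of $G$. This gives $|G|\le5\cdot60$, which is false for $p\ge11$.

So $A\cap B=\langle\sigma_2\rangle$. As $A$ and $B$ are non-abelian, (I) follows. By Lemma 3(2), the triple is chiral.

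### The congruences

It remains to translate $(*)$. For $p\equiv3\pmod4$, we have $f\in\mathbb F_p$ exactly when $p\equiv11,19\pmod{20}$. In that case $f=(f-1)^2$ is automatically a square.

In row 3, one of the two values of $\Delta$ is a non-zero square, since $-4$ is a non-square. So this row works exactly when $2$ is a square, which is (e).

In row 1, let $p\ne11$. By quadratic reciprocity, $\left(\frac{-11}p\right)=\left(\frac p{11}\right)$. If this symbol is $-1$, exactly one value of $\Delta$ is a square, which gives (b). If it is $+1$, both values are squares or neither is, which gives (a). For $p=11$ the values are $0$ and the non-square $6$, so the row fails, as do (a) and (b).

In the same way, row 2 gives (c) and (d) when $p\ne19$. The prime $19$ already satisfies (b). This proves part 4. ∎

## 7. Proof of part 5

Write $d=d_1d_2$ with $d_1,d_2>1$ coprime, and let $k_i$ be the subfield of degree $d_i$. Then $k_1\cap k_2=\mathbb F_p$ and $\mathbb F_q=k_1\otimes_{\mathbb F_p}k_2$.

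**Choice of parameters.** Let $k_1=\mathbb F_p(c)$. As $-1$ is a non-square, we can define
$$s_1=\frac{2c}{1+c^2},\qquad s_2=\frac{1-c^2}{1+c^2},\qquad\text{so that}\quad s_1^2+s_2^2=1.$$
The element $c$ has degree at most $2$ over $\mathbb F_p(s_i)$. Since $d$ is odd, $k_1=\mathbb F_p(s_i)=\mathbb F_p(s_i^2)$. Choose $t_1,t_2\in k_2$ in the same way.

The two elements $1-s_i^2-t_i^2$ have sum $0$, so one of them is a square. We thus obtain $s\in k_1$, $t\in k_2$ and $\delta\in\mathbb F_q$ with
$$k_1=\mathbb F_p(s^2),\qquad k_2=\mathbb F_p(t^2),\qquad\delta^2=1-s^2-t^2.$$

We claim that $\delta\notin k_1+k_2$. If $\delta=\delta_1+\delta_2$ with $\delta_i\in k_i$, then squaring gives $\delta_1\delta_2\in k_1+k_2$. Projecting to $(k_1/\mathbb F_p)\otimes(k_2/\mathbb F_p)$ shows that $\delta_1$ or $\delta_2$ lies in $\mathbb F_p$. Then $\delta\in k_2$ or $\delta\in k_1$, so $s^2\in k_2$ or $t^2\in k_1$. Both are false.

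**The triple.** Put $h=1+\delta$, so that $h\notin k_1+k_2$. Define matrices in $SL(2,q)$ by
$$Y=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad P=\frac1s\begin{pmatrix}0&-s^2\\1&0\end{pmatrix},\qquad Q=\frac1t\begin{pmatrix}h&-h^2-t^2\\1&-h\end{pmatrix},$$
and put $X=PY^{-1}$ and $Z=Y^{-1}Q$. Then $XY=P$ and $YZ=Q$ have trace $0$, and
$$\operatorname{tr}XYZ=\frac{2h-h^2-s^2-t^2}{st}=0.$$
So (2) holds, with $(x,y,z)=(-2/s,\,2,\,-2/t)$ and $\Delta=16\delta^2/(st)^2\ne0$. Both $\sigma_1$ and $\sigma_3$ move $\infty$, the only fixed point of $\sigma_2$. So neither commutes with $\sigma_2$.

**Intersection property.** The group $A$ is generated by $u\mapsto u+2$ and $u\mapsto-s^2/u$, which have coefficients in $k_1$. In the coordinate $v=u-h$, the group $B$ is generated by $v\mapsto v+2$ and $v\mapsto-t^2/v$, which have coefficients in $k_2$. So $A$ preserves $k_1\cup\{\infty\}$ and $B$ preserves $(h+k_2)\cup\{\infty\}$. These sets meet only in $\infty$.

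Any $g\in A\cap B$ therefore fixes $\infty$. Write $g(u)=\lambda u+\mu$ with $\lambda,\mu\in k_1$. In the coordinate $v$, its coefficients are $\lambda$ and $\mu+(\lambda-1)h$, and these lie in $k_2$. Hence $\lambda\in\mathbb F_p$ and $(\lambda-1)h\in k_1+k_2$. This forces $\lambda=1$, and then $\mu\in\mathbb F_p$. So $g\in\langle\sigma_2\rangle$, and (I) holds.

**Generation and chirality.** The group $H=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ fixes no point. It is not dihedral, since $\sigma_1$ and $\sigma_2$ have order at least $3$ and do not commute. It is not Platonic, since $x^2$ has degree $d_1\ge3$ over $\mathbb F_p$.

By (D), $H$ is conjugate to $PSL(2,r)$ or $PGL(2,r)$, where $\mathbb F_r\subseteq\mathbb F_q$ contains $x^2$ and $z^2$. These generate $\mathbb F_q$, so $H=PSL(2,q)$. By Lemma 3(2), the triple is chiral. ∎
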